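# Counting real 3-planes on hypersurfaces by a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Finashin and Kharlamov on the abundance of real 3-planes on generic real hypersurfaces of odd degree $d$. We show that twice the signed count of these planes is the sum of the squared coefficients of an explicit product of linear forms. Its positivity and its logarithmic growth, $\frac1{12}d^3\log d+O(d^3)$, are then read off from a single coefficient and the triangle inequality.

> *Simplify, simplify.*
> H. D. Thoreau

## 1. Introduction

### 1.1. Abundance of real 3-planes

A real enumerative problem may have many real solutions for every generic choice of the data, and a signed count can detect this. For lines on hypersurfaces of odd degree, such a count was carried out by S. Finashin and V. Kharlamov [FK1] and by C. Okonek and A. Teleman [OT]. The case of 3-planes, which is our subject, was settled in [FK2].

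Let $d$ be odd and put $m=\frac14\binom{d+3}3$. Restricting a form $f$ of degree $d$ in $m+4$ variables to 4-dimensional subspaces gives a section $s_f$ of $\operatorname{Sym}^d\tau^*$, where $\tau$ is the tautological bundle on $G_4(\mathbb C^{m+4})$ or $G_4(\mathbb R^{m+4})$. Its zeros are the 3-planes on the hypersurface $\{f=0\}\subset P^{m+3}$. The rank of the bundle and the dimension of the Grassmannian both equal $4m$.

The sections $s_f$ span every fiber, so by the Bertini–Sard theorem a generic one has finitely many zeros, all nondegenerate (cf. [DM]). We write $\mathcal N_d^{\mathbb C}$ for the number of complex zeros. For generic real $f$, we write $\mathcal N_d^{\mathbb R}$ for the number of real zeros, and $\mathcal N_d^e$ for the absolute value of their signed count. The latter is the absolute value of the Euler number of the real bundle (see 3.1), and does not depend on $f$. By these definitions,

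$$\mathcal N_d^e\le \mathcal N_d^{\mathbb R}\le \mathcal N_d^{\mathbb C}. \tag{1}$$

**Theorem 1.1.1** (Finashin–Kharlamov [FK2]). *For every odd $d$, both $\mathcal N_d^e$ and $\mathcal N_d^{\mathbb C}$ are positive. As $d\to\infty$ through odd values,*

$$\log\mathcal N_d^e=\tfrac1{12}d^3\log d+O(d^3)\le\log\mathcal N_d^{\mathbb C}\le\tfrac16d^3\log d+O(d^3).$$

We deduce this from an exact formula. Let $I$ be the set of quadruples $(p,q,r,s)$ of non-negative integers with sum $d$ such that $p-q$ is *odd and positive*. It has $m$ elements (see 3.3). Put

$$P(x,y)=\prod_{(p,q,r,s)\in I}\big((p-q)x+(r-s)y\big),$$

$$R(x,y)=(x^2-y^2)P(x,y)=\sum_{j=0}^{m+2}c_j\,x^{m+2-j}y^j .$$

**Theorem 1.1.2.** *For every odd $d$,*

$$\mathcal N_d^e=\tfrac12\,(c_0^2+c_1^2+\dots+c_{m+2}^2).$$

### 1.2. Related results and sources of the method

The proof in [FK2] develops real Schur polynomials from the integral Schubert cycles of real Grassmannians. It expresses $\mathcal N_d^e$ as a Cauchy integral over a torus, locates the maximum of the integrand, estimates this maximum by the Euler–Maclaurin formula, and localizes the integral near it. We know of no other proof of Theorem 1.1.1. Later work includes further lower bounds in real Schubert calculus by L. Fehér and Á. Matszangosz [FM], and counts over arbitrary fields by T. Bachmann and K. Wickelgren [BW], who use the values computed in [FK2] as input.

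The present proof needs no Schubert calculus, no description of the cohomology of a Grassmannian, and no asymptotic analysis of integrals. We compute in a product of two complex projective spaces, and we use the parity of $d$ to write the Euler class as $P(x,y)P(y,x)$. This factorization produces the squares.

Several ingredients are not new. The interpretation as an Euler number comes from [FK1], [OT] and [FK2]. The linear factors of the Euler class and the weight $(x^2-y^2)^2$ both occur in the integral of [FK2], to which Theorem 1.1.2 is equivalent by Parseval's identity. Turning a characteristic number of a Grassmannian into a coefficient of a polynomial is classical in the complex setting [DM]. Our way of doing it is modeled on S. Martin's passage to a product of projective spaces [M]. The fact that for odd $d$ all the linear factors are nonzero modulo 2 is used in [BIT] and [DK] to find linear subspaces on hypersurfaces of larger dimension. We have not seen the splitting $P(x,y)P(y,x)$ or the sum of squares in the literature.

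### 1.3. The content

Section 2 bounds the complex count. Section 3 proves Theorem 1.1.2, and Section 4 derives Theorem 1.1.1. Section 5 records what the same argument gives for complete intersections.

### 1.4. Conventions

We do not specify orientations, so some identities hold up to sign. The coefficient of $x^ay^b$ in a polynomial $Q$ is denoted by $[x^ay^b]\,Q$.

From topology we use three standard facts about closed oriented manifolds and oriented bundles (see [BT]):

- The Euler class is natural and multiplicative under direct sums.
- It is Poincaré dual to the zero locus of a transversal section.
- If $\pi\colon F\to G$ is a fiber bundle with connected base and fiber $\Phi$, then $(\alpha\cdot\pi^*\beta)[F]=\pm\,\alpha[\Phi]\,\beta[G]$ for classes $\alpha$ and $\beta$ of degrees $\dim\Phi$ and $\dim G$.

From algebraic geometry we use Bézout's inequality: $N$ polynomials of degree at most $d$ have at most $d^N$ isolated common zeros in $\mathbb C^N$ (see [F, Example 12.3.1]).

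## 2. Counting complex 3-planes

**Proposition 2.1.** *We have $\mathcal N_d^{\mathbb C}\le d^{4m}$.*

*Proof.* For generic $f$, only finitely many 4-dimensional subspaces lie in $\{f=0\}$, so they have a common complement in $\mathbb C^{m+4}$. In suitable coordinates they are therefore all graphs of linear maps $A\colon\mathbb C^4\to\mathbb C^m$. The identity $f(v,Av)\equiv0$ amounts to $\binom{d+3}3=4m$ equations of degree at most $d$ in the $4m$ entries of $A$. Bézout's inequality gives the bound. ∎

## 3. Counting real 3-planes

### 3.1. The Euler number

On $G_4(\mathbb R^{m+4})$, the determinants of the tangent bundle and of $\operatorname{Sym}^d\tau^*$ are the powers of $\det\tau^*$ with exponents $m+4$ and $dm$. These exponents have the same parity, so the Euler number is an integer, defined up to sign.

Let $G$ be the Grassmannian of *oriented* 4-dimensional subspaces of $\mathbb R^{m+4}$. It is a connected double cover of $G_4(\mathbb R^{m+4})$ on which $\det\tau^*$ is trivial. Hence $G$ and the bundle $E=\operatorname{Sym}^d\tau^*$ over it are orientable. Each zero of $s_f$ lifts to two zeros of the same index, so

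$$e(E)[G]=\pm2\,\mathcal N_d^e. \tag{2}$$

### 3.2. Pairs of orthogonal planes

Let $\Pi=\mathbb CP^{m+3}\times\mathbb CP^{m+3}$, with points $([z],[w])$. Let $L$ and $M$ be the pull-backs of $\mathcal O(1)$ from the two factors, and put $x=c_1(L)$, $y=c_1(M)$. A class of top degree on $\Pi$ is evaluated by taking its coefficient at $x^{m+3}y^{m+3}$.

We say that a function of $(z,w)$ has *type* $(p,q,r,s)$ if the substitution $(z,w)\mapsto(\lambda z,\mu w)$ multiplies it by $\lambda^p\bar\lambda^q\mu^r\bar\mu^s$. Such a function is a section of the complex line bundle

$$L_{pqrs}=L^p\otimes\bar L^q\otimes M^r\otimes\bar M^s,\qquad e(L_{pqrs})=(p-q)x+(r-s)y.$$

Write $z\cdot w=\sum z_iw_i$, and define $F\subset\Pi$ by

$$z\cdot z=w\cdot w=z\cdot w=z\cdot\bar w=0. \tag{3}$$

If $z=u_1+iu_2$ and $w=u_3+iu_4$ with real $u_j$, these equations say that $u_1,\dots,u_4$ are pairwise orthogonal, $|u_1|=|u_2|$ and $|u_3|=|u_4|$. Thus $F$ parametrizes ordered pairs of mutually orthogonal oriented 2-planes in $\mathbb R^{m+4}$. Taking the oriented span of $u_1,\dots,u_4$ defines a map $\pi\colon F\to G$.

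**Lemma 3.2.1.** *The set $F$ is a closed, connected, orientable submanifold of $\Pi$, and:*

1. *it is Poincaré dual to $\pm4xy(x^2-y^2)$;*
2. *$(x^2\cdot\pi^*e(E))[F]=\pm4\,\mathcal N_d^e$.*

*Proof.* The real and imaginary parts of (3) are eight independent linear conditions on the Gram matrix of $u_1,\dots,u_4$. At points of $F$ these vectors are linearly independent, so the map sending them to their Gram matrix is a submersion there. Hence (3) is a transversal section of a sum of four complex line bundles. Their Euler classes are $2x$, $2y$, $x+y$ and $x-y$, which proves the first claim.

The map $\pi$ is $SO(m+4)$-equivariant, so it is a fiber bundle. In the fiber over $V$, the first oriented plane is arbitrary, and it determines the second as its suitably oriented orthogonal complement in $V$. The coordinate $[z]$ therefore identifies this fiber with the smooth quadric surface $\{z\cdot z=0\}\subset P(V\otimes\mathbb C)$. In particular, $F$ is connected. The class $x^2$ evaluates on the quadric to its degree, 2. Hence $(x^2\cdot\pi^*e(E))[F]=\pm2\,e(E)[G]$, and the second claim follows from (2). ∎

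### 3.3. Factorization of the Euler class

Consider the $4m$ quadruples $(p,q,r,s)$ of non-negative integers with sum $d$. Since $d$ is odd, exactly one of $p-q$ and $r-s$ is odd. We sort the quadruples into four classes, according to which difference is odd and what its sign is. Permuting the entries gives bijections between these classes, so each has $m$ elements. One class is $I$. Let $I'$ be the class in which $r-s$ is odd and positive.

**Lemma 3.3.1.** *On $F$ we have $\pi^*e(E)=\pm P(x,y)P(y,x)$.*

*Proof.* Let $([z],[w])\in F$ lie over $V$. The vectors $z,\bar z,w,\bar w$ form a basis of $V\otimes\mathbb C$, so a form $g$ of degree $d$ on this space is given by the coefficients of the expansion

$$g(t_1z+t_2\bar z+t_3w+t_4\bar w)=\sum g_{pqrs}\,t_1^p\,t_2^q\,t_3^r\,t_4^s .$$

As a function of $(z,w)$, the coefficient $g_{pqrs}$ has type $(p,q,r,s)$. The form $g$ is real on $V$ exactly when $g_{qpsr}=\overline{g_{pqrs}}$ for all indices.

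The involution $(p,q,r,s)\mapsto(q,p,s,r)$ reverses the signs of both differences, so $I\cup I'$ contains exactly one element of each orbit. The coefficients indexed by $I\cup I'$ can thus be prescribed arbitrarily, and they determine a real form uniquely. This gives an isomorphism of real vector bundles

$$\pi^*E\cong\bigoplus_{(p,q,r,s)\in I\cup I'}L_{pqrs}\big|_F .$$

The Euler classes of the summands indexed by $I$ multiply to $P(x,y)$. The bijection $(p,q,r,s)\mapsto(r,s,p,q)$ from $I$ to $I'$ shows that the others multiply to $P(y,x)$. ∎

### 3.4. Proof of Theorem 1.1.2

By Lemmas 3.2.1 and 3.3.1,

$$\pm4\,\mathcal N_d^e=[x^{m+3}y^{m+3}]\;4xy(x^2-y^2)\cdot x^2\,P(x,y)P(y,x).$$

That is, $\mathcal N_d^e=|K|$, where

$$K=[x^{m+2}y^{m+2}]\;x^2(x^2-y^2)\,P(x,y)P(y,x).$$

Exchanging $x$ and $y$ shows that $K$ is unchanged if $x^2(x^2-y^2)$ is replaced by $y^2(y^2-x^2)$. The sum of these two polynomials is $(x^2-y^2)^2$. Adding the two expressions for $K$, we get

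$$2K=-[x^{m+2}y^{m+2}]\;R(x,y)R(y,x)=-\sum_j c_j^2 .\qquad∎$$

**Example 3.4.1.** For $d=3$ we have $P=3x^3(x^2-4y^2)$ and $R=3x^7-15x^5y^2+12x^3y^4$. Hence

$$\mathcal N_3^e=\tfrac12(3^2+15^2+12^2)=189 .$$

For $d=5$ we have $P=45x^6(x^2-4y^2)^2(9x^2-4y^2)(x^2-16y^2)$, which gives

$$\mathcal N_5^e=\tfrac12\cdot45^2\,(9^2+229^2+1612^2+4272^2+3904^2+1024^2)=37655727525 .$$

Both values agree with those in [FK2].

## 4. Proof of Theorem 1.1.1

### 4.1. Two-sided bounds

**Proposition 4.1.1.** *For every odd $d$,*

$$\tfrac12\exp(-2d^3)\,d^{2m}\le\mathcal N_d^e\le2\,d^{2m}.$$

*Proof.* Each of the $m$ factors of $P$ satisfies $|p-q|+|r-s|\le d$. Hence $\sum|c_j|\le2d^m$, and Theorem 1.1.2 gives

$$\mathcal N_d^e\le\tfrac12\Big(\sum|c_j|\Big)^2\le2d^{2m}.$$

For the lower bound we keep one square: $\mathcal N_d^e\ge\frac12c_0^2$, where $c_0=\prod_I(p-q)$. The factors $p-q$ lie in $\{1,\dots,d\}$. Each value occurs at most $d^2$ times, because an element of $I$ is determined by $p-q$ together with $q,r\in\{0,\dots,d-1\}$. Since $d^d/d!\le\exp(d)$, we obtain

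$$\frac{c_0}{d^m}=\prod_I\frac{p-q}d\ \ge\ \Big(\prod_{a=1}^d\frac ad\Big)^{d^2}=\Big(\frac{d!}{d^d}\Big)^{d^2}\ge\exp(-d^3).\qquad∎$$

### 4.2. End of the proof

Proposition 4.1.1 and (1) give $\mathcal N_d^{\mathbb C}\ge\mathcal N_d^e>0$ for every odd $d$. Together with Proposition 2.1, they also give

$$2m\log d+O(d^3)=\log\mathcal N_d^e\le\log\mathcal N_d^{\mathbb C}\le4m\log d .$$

Substituting $m=\frac1{24}d^3+O(d^2)$ yields the stated asymptotic relations. ∎

## 5. Concluding remarks

### 5.1. Complete intersections

Let $d_1,\dots,d_k$ be odd, and now put $m=\frac14\sum_i\binom{d_i+3}3$. The real 3-planes on a generic complete intersection of these degrees in $P^{m+3}$ are the zeros of a section of $\bigoplus_i\operatorname{Sym}^{d_i}\tau^*$. Section 3 applies to this bundle, with Lemma 3.3.1 used for each summand. So the formula of Theorem 1.1.2 holds with $P$ replaced by the product of the polynomials attached to the degrees $d_i$. Since $c_0\ne0$, the signed count never vanishes.

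### 5.2. Intersections of cubics

For $k$ cubics, the nonzero coefficients of $R$ are, up to sign, those of $(1+t)(3+12t)^k$. These are $k+2$ positive numbers with sum $2\cdot15^k$. By the Cauchy–Schwarz inequality and its trivial converse,

$$\frac2{k+2}\,15^{2k}\le\mathcal N^e_{3,\dots,3}\le2\cdot15^{2k}.$$

Thus $\log\mathcal N^e_{3,\dots,3}\sim2k\log15$. This corrects the rate $4k\log3$ stated in Section 5.1 of the arXiv version of [FK2], a side remark on which its main theorem does not depend.
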